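\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\RV}{\m\mathrm{RV}}
\renewcommand{\RV}{\mathrm{RV}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
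\DeclareMathOperator{\drk}{drk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}

\title[Interpretable fields and definable ranks]{Interpretable fields and definable ranks in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C60, 12L12; Secondary 03C45, 12J10, 06F20}
\keywords{interpretable field, NIP, separably closed valued field, definable convex subgroup, spine}

\begin{document}

\begin{abstract}
We classify the infinite fields interpretable in an NIP valued field of positive characteristic and finite degree of imperfection. Each of them is definably isomorphic either to a field interpretable in the residue field, or to a finite extension of the residue field of a unique definable strict coarsening, which may be the trivial valuation. No further condition is imposed on the value group. In particular, we obtain the classification for separably closed valued fields of finite degree of imperfection. For algebraically closed residue fields, we recover the definable rank of the value group from the interpretable fields.
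\end{abstract}

\maketitle

\section{Introduction}

Given a field with additional structure, a basic model theoretic question is which infinite fields it interprets. An algebraically closed field interprets only itself (cf.\ \cite[Theorem 4.15]{Poizat}), and a separably closed field of finite degree of imperfection only its finite extensions (see \cite{Messmer}). A valuation adds the residue field to this list, and in algebraically closed valued fields nothing else occurs (see \cite[Theorem 6.23]{HR}). More recently, the question has been answered for several classes of characteristic $0$. Halevi, Hasson and Peterzil \cite{HHP} treat $V$-minimal, power bounded $T$-convex and $p$-adically closed fields. Acosta and Hasson \cite{AH} treat fields which are definable, rather than interpretable, in $1$-h-minimal fields.

These last results rest on generic differentiability of definable functions, which fails in characteristic $p$. For perfect algebraically bounded NIP fields of any characteristic, Wang \cite{Wang} has shown, under a mild assumption on imaginaries, that an interpretable field embeds into a finite extension or is purely imaginary. This leaves open which purely imaginary fields occur, and it does not cover imperfect fields. For separably closed valued fields, groups with definable generics are studied in \cite{Rideau}. To our knowledge, the algebraically closed ones are so far the only non-trivially valued fields of positive characteristic whose interpretable fields are known.

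In general the list has to be longer, since each definable convex subgroup $H$ of the value group gives a coarsening $v_H$ with its own residue field $K_H$. Krapp, Kuhlmann and Vogel \cite{KKV} collect these subgroups in the \emph{definable rank} and describe it through the spines of Schmitt \cite{Schmitt}. Their key step from the group-level to the field-level is to choose a suitable convex subgroup and then to work with the corresponding coarsening (see \cite[Proposition 5.1, Theorem 5.3]{KKV}). They use it to define valuations. In a similar spirit, we attach a convex subgroup to a definable cut to show that the definable rank accounts for all new interpretable fields.

We work with an arbitrary NIP valued field $(K,v)$ of positive characteristic with $[K:K^p]$ finite. Our first aim is to describe the interpretable fields which are not purely imaginary. The first main result, Theorem~\ref{thm:real}, shows that they are the finite extensions of $K$. If $K$ is imperfect, definable sets have no dimension that is invariant under definable bijections. We therefore construct a Lie algebra from an invariant type.

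Our second aim is to describe the purely imaginary fields. From such a field we extract a definable cut in the value group, and the stabiliser of this cut turns out to be the required convex subgroup. This leads to the second main result, Theorem~\ref{thm:main}: \emph{every infinite interpretable field is, up to definable isomorphism, interpretable in the residue field or a finite extension of $K_H$ for a unique non-trivial definable convex subgroup $H$.}

Several ideas are borrowed. The reduction to functions of one variable follows \cite{HHP}, and the notion of preparation comes from \cite{CHR}. Linearising a field on a tangent space goes back to \cite{OPP}. Generic types are used to compare definable with algebraic groups in \cite{MOS,Wang}, and purely imaginary sets appear in \cite{HR}. Fields are excluded by incidence bounds in \cite{BCSTT,Walsberg}.

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:ranks} presents the expected list of fields with examples. In Section~\ref{sec:group} we study cuts and binary relations in the value group, the latter by means of spines. Section~\ref{sec:field} treats fields which are not purely imaginary. In Section~\ref{sec:imaginary} we combine the group-level with the field-level and complete the classification.

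\section{Preliminaries}\label{sec:prelim}

Definability is always meant with parameters. We treat interpretable sets as definable sets in imaginary sorts, and $\acl$ and $\dcl$ include imaginaries. A definable set is \textbf{$D$-internal} if it is the image of a definable subset of some $D^n$ under a definable map.

\subsection{Valuations}
For a valued field $(K,v)$ we denote the value group by $G$, the residue field by $k$, and the valuation ring and ideal by $\OO$ and $\mathfrak m$. We write $B_{>\gamma}(t):=\{t'\mid v(t'-t)>\gamma\}$. We let $\rv\colon K^\times\to\RV:=K^\times/(1+\mathfrak m)$ be the quotient map and set $\rv(0):=0$. For a convex subgroup $H\subseteq G$, let $v_H$ be the coarsening with value group $G/H$ and let $K_H$ be its residue field. Then $v$ induces a valuation $\bar v$ on $K_H$ with value group $H$ and residue field $k$. In particular, $K_{\{0\}}=k$ and $K_G=K$. We use the language of rings with a predicate for $\OO$, and we allow additional structure on $k$.

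\begin{definition}
We call $(K,v)$ \textbf{admissible} if it is NIP, $v$ is non-trivial, $K$ has characteristic $p>0$ and $[K:K^p]$ is finite.
\end{definition}

\begin{fact}\label{fact:nip}
Let $F$ be an infinite NIP field of characteristic $p>0$.
\begin{enumerate}
\item \cite[Section 4]{KSW} The field $F$ contains $\Fp^\alg$ and has no finite separable extension of degree divisible by $p$.
\item \cite[Theorem 2.8]{Johnson} If $(F,w)$ is an NIP valued field, then $w$ is henselian.
\end{enumerate}
\end{fact}

Let $(K,v)$ be admissible. For $a\in K$ and $\varepsilon\in K^\times$, the polynomial $X^p-\varepsilon^{p-1}X-a$ has a root $x\in K$, and $x^p$ tends to $a$ as $\varepsilon$ tends to $0$. Hence $K^p$ is dense in $K$. It follows that $G$ is $p$-divisible and that $K_H$ is perfect for each proper convex subgroup $H$. Together with Fact~\ref{fact:nip}, this makes $(K,v_H)$ a separable-algebraically maximal Kaplansky field (cf.\ \cite{AJ}).

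Fix a $p$-basis $b$ of $K$. Each $a\in K$ is uniquely of the form $\sum_\mu a_\mu^{p^N}b^\mu$, where $b^\mu$ runs over the monomials with exponents less than $p^N$. We set $\lambda_N a:=(a_\mu)_\mu$. Applied coordinatewise, $\lambda_N$ is a definable bijection between two powers of $K$.

\begin{fact}\label{fact:qe}
\cite{Soto} Let $(K,w)$ be a non-trivially valued separable-algebraically maximal Kaplansky field of characteristic $p$ with a finite $p$-basis $b$, an angular component $\ac$ and arbitrary additional structure on its residue field. Let $x$, $\xi$ and $\gamma$ be tuples of field, residue field and value group variables. Then every formula $\varphi(x,\xi,\gamma)$ is equivalent, for all large $N$, to a Boolean combination of formulas
\[\psi\bigl(\xi,(\ac f_i(\lambda_Nx))_i\bigr)\quad\text{and}\quad\chi\bigl(\gamma,(wf_i(\lambda_Nx))_i\bigr).\]
Here $\psi$ is a formula of the residue field, $\chi$ is a formula of the ordered value group with $\infty$, and the $f_i$ are finitely many polynomials over $\Fp[b]$.
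\end{fact}

In \cite{Soto} this is phrased with parametrised $\lambda$-functions. Once $b$ is named, terms in these functions are piecewise rational in $\lambda_Nx$. For perfect fields see also \cite{HH}. Angular components exist in $\aleph_1$-saturated elementary extensions. Applying the fact to $v_H$, with $\bar v$ as additional structure on $K_H$, gives the following.

\begin{corollary}\label{cor:orth}
Let $(K,v)$ be admissible and let $H\subsetneq G$ be a convex subgroup. In the expansion by $v_H$, every definable subset of $K_H^m\times(G/H)^n$ is a finite union of sets $X\times Y$, where $X$ is definable in $(K_H,\bar v)$ and $Y$ is definable in the ordered group $G/H$.
\end{corollary}

If $H$ is definable, then a $K_H$-internal field is thus definably isomorphic to a field interpretable in $(K_H,\bar v)$. If moreover $H\neq\{0\}$, then $(K_H,\bar v)$ is admissible.

\subsection{Definable sets}
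Except in Section~\ref{sec:ranks} and in the final classification, $(K,v)$ is an admissible monster model.

\begin{notation}
We let $F$ be an infinite interpretable field, and $M\prec K$ a small model which contains $b$ and over which $F$ is defined. We set $P:=\bigcap_NK^{p^N}$. This is a perfect field, and it is dense in $K$ by saturation. For small $A\subseteq K$, let $\langle A\rangle$ be the field generated by $M$ and all $\lambda_Na$ with $a\in A$. It contains $b$ and is closed under $\lambda_1$, so $K/\langle A\rangle$ is separable. We call a small set $A\supseteq M$ \textbf{closed} if $A=\acl(A)\cap K$. In this case $K/A$ is regular.
\end{notation}

We call $D\subseteq K^n$ \textbf{simple over} a subfield $A$ if membership of $c$ in $D$ depends only on $(\rv f_i(c))_i$, for finitely many $f_i\in A[X]$. By Fact~\ref{fact:qe}, if $D$ is definable over $M$ and a tuple $a$ from $K$, then $\lambda_N(D)$ is simple over $\langle a\rangle$ for large $N$. The bound on $N$ depends only on the formula.

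Let $D$ be simple over $A$, let $c\in D$ and let $V$ be the locus of $c$ over $A$. Each $f_i$ vanishes on $V$ or is non-zero at $c$. Hence
\begin{equation}\label{eq:open}
D\text{ contains a neighbourhood of $c$ in }V(K).
\end{equation}

\begin{lemma}\label{lem:acl}
\begin{enumerate}
\item For small $A\subseteq K$, every element of $\acl(MA)\cap K$ is separably algebraic over $\langle A\rangle$.
\item For every $M$-definable $f\colon K^n\to K$ there is $N$ such that $f(c)\in M(\lambda_Nc)^\sep$ for all $c$.
\item Let $A$ be closed and $u\in P^n$. Then $\acl(Au)\cap K$ is algebraic over $A(u)$, and $\acl(Au)\cap G$ lies in the divisible hull of $v(A(u)^\times)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For such an element $c$, some $\lambda_Nc$ lies in a finite set which is simple over $\langle A\rangle$. By separability, $\lambda_Nc$ is a smooth point of its locus over $\langle A\rangle$. By \eqref{eq:open} and the implicit function theorem for henselian fields, this locus has dimension $0$. So $\lambda_Nc$, and hence $c$, is separably algebraic over $\langle A\rangle$.

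(2) This follows from (1) by compactness.

(3) We have $\langle Au\rangle=A(u^{1/p^\infty})$, so the first claim follows from (1). By Fact~\ref{fact:qe}, any $\gamma\in\acl(Au)\cap G$ is definable in the ordered group $G$ over the value group of $\langle Au\rangle$. This subgroup contains the elementary substructure $v(M^\times)$. Definable functions in ordered abelian groups are piecewise linear with rational coefficients \cite[Corollary 1.10]{CH}, which gives the second claim.
\end{proof}

A finite non-empty set $C\subseteq K^\perf$ \textbf{prepares} $D\subseteq K$ if, for each $t\in K\setminus C$ and $\delta:=\max_{c\in C}v(t-c)$, the ball $B_{>\delta}(t)$ is contained in $D$ or disjoint from $D$.

\begin{lemma}\label{lem:prep}
Let $(D_{a,\xi})$ be an $M$-definable family of subsets of $K$, where $a\in K^n$ and $\xi\in\RV^l$. Then there is $N$ with the following property. For every closed $A$ and every $a\in A^n$, some finite $C\subseteq A^\perf$ prepares the sets $\{t\mid t^{p^N}\in D_{a,\xi}\}$ for all $\xi$ simultaneously.
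\end{lemma}
\begin{proof}
Take $N$ from Fact~\ref{fact:qe}. Since $\lambda_N(t^{p^N})=(t,0,\ldots,0)$, there are finitely many non-zero $f_i\in A[X]$, independent of $\xi$, such that the condition $t^{p^N}\in D_{a,\xi}$ depends only on $(\rv f_i(t))_i$.

Let $r\in A^\alg$ be a root of some $f_i$. As $K^\perf/A^\perf$ is regular, $r$ has the same minimal polynomial over both fields. Its degree is prime to $p$ by Fact~\ref{fact:nip}. So we can form the mean $c_r\in A^\perf$ of the conjugates of $r$. For $t\in K$, all conjugates of $t-r$ have the same value, whence $v(t-c_r)\geq v(t-r)$. Thus $v(t'-t)>v(t-c_r)$ implies $\rv(t'-r)=\rv(t-r)$. The set consisting of $0$ and all $c_r$ is as required.
\end{proof}

\section{Definable ranks and residue fields}\label{sec:ranks}

\begin{definition}
(See \cite[Section 3]{KKV}.) The \textbf{definable rank} $\drk_G$ is the set of proper convex subgroups of $G$ which are definable in the ordered group $G$, ordered by inclusion.
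\end{definition}

By Corollary~\ref{cor:orth}, it makes no difference whether definability is understood in $G$ or in $(K,v)$. By \cite[Theorem 4.7]{KKV}, the members of $\drk_G$ are the intersections of the non-empty definable initial segments of the spines of $G$. For every $H\in\drk_G\cup\{G\}$, the field $K_H$ and its finite extensions are interpretable. Different subgroups give essentially different fields.

\begin{lemma}\label{lem:distinct}
Let $(K,v)$ be admissible and let $H,H'\in\drk_G\cup\{G\}$. Then $K_{H'}$ is $K_H$-internal if and only if $H'\subseteq H$.
\end{lemma}
\begin{proof}
If $H'\subseteq H$, then $K_{H'}$ is a quotient of a definable subring of $K_H$. If $H\subsetneq H'$, then $K_{H'}^\times$ maps definably onto the infinite set $H'/H$. By Corollary~\ref{cor:orth}, no $K_H$-internal set does so.
\end{proof}

\begin{definition}
An interpretable set is \textbf{purely imaginary} if every definable map from it to a power of $K$ has finite image.
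\end{definition}

Separable-algebraically maximal Kaplansky fields with NIP residue field are NIP (see \cite{AJ}). This gives many admissible fields.

\begin{example}\label{ex:hahn}
Let $G$ be any non-trivial $p$-divisible ordered abelian group. Then the power series field $\Fp^\alg(\!(G)\!)$ is admissible. If $G$ is the lexicographic product of $n$ copies of $\mathbb Z[1/p]$, then all convex subgroups are definable (see \cite[Corollary 4.8]{KKV}), and we obtain $n+1$ fields $K_H$.
\end{example}

\begin{example}
A separably closed non-trivially valued field with $1<[K:K^p]<\infty$ is admissible, and $\drk_G=\{\{0\}\}$. Here $\lambda_1$ is a definable bijection from $K$ onto a higher power of $K$, and $K^p$ is an infinite definable set without interior. So the usual arguments by dimension are not available.
\end{example}

\section{Cuts and relations on the group-level}\label{sec:group}

We first attach a convex subgroup to a definable cut. For $S\subseteq G$ we write $S_{\geq\sigma}:=\{\gamma\in S\mid\gamma\geq\sigma\}$. Recall that $G$ is $p$-divisible, and hence densely ordered.

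\begin{lemma}\label{lem:cut}
Let $\beta\in G$ and let $S$ be a non-empty definable initial segment of $(\beta,\infty)$. Then there are a non-maximal $\sigma\in S$ and a non-trivial convex subgroup $H$ such that $S_{\geq\sigma}\subseteq\sigma+H$ and one of the following holds:
\begin{enumerate}
\item $H$ is definable and $S_{\geq\sigma}=\sigma+H_{\geq0}$, or
\item $S$ has infinite image in $G/H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the definable convex subgroup $H_0:=\{h\mid S+|h|\subseteq S\}$. If $H_0\neq\{0\}$ and $S_{\geq\sigma}\subseteq\sigma+H_0$ for some $\sigma\in S$, then (1) holds with $H:=H_0$.

Otherwise there are $\sigma_0,\sigma_1\in S$ with $\sigma_1-\sigma_0>H_0$. By $p$-divisibility and saturation, there are $h,h'>H_0$ with $nh<h'$ and $nh'<\sigma_1-\sigma_0$ for all $n\in\mathbb N$. Let $H$ be the convex subgroup generated by $h$. The elements $\sigma_0+nh'$ of $S$ are distinct modulo $H$, so (2) holds. As $h\notin H_0$, there is $\sigma'\in S$ with $\sigma'+h\notin S$. Any $\sigma\in S$ with $\sigma'-h<\sigma<\sigma'$ is as required.
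\end{proof}

Next we bound the density of definable relations. We use the version of Schmitt's spines from \cite{CH}. For $a\notin mG$, let $\mathfrak s_m(a)$ be the largest convex subgroup $H$ with $a\notin H+mG$, and for $a\in mG$ set $\mathfrak s_m(a):=\{0\}$. Let $\mathfrak t_m(a)$ be the union of $\{0\}$ and all groups $\mathfrak s_m(a')$ which do not contain $a$. Up to conventions, these are the groups $F_m(a)$ and $A_m(a)$ in \cite{KKV}. For a convex subgroup $H$, let $H^{[m]}$ be the intersection of the groups $H'+mG$, where $H'\supsetneq H$ is convex.

Since $G$ has no discrete quotient by a convex subgroup, the quantifier elimination takes the following form.

\begin{fact}\label{fact:ch}
\cite[Theorem 1.13]{CH} Every formula with parameters in $G$ is equivalent to a Boolean combination of formulas of the following kinds, where $t$ and the $t_i$ are linear terms with parameters:
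\begin{enumerate}
\item[(a)] $t>0$ and $t\in mG$,
\item[(b)] $t\in\mathfrak s_m(t)^{[m']}+mG$, where $m$ divides $m'$,
\item[(c)] $\chi(\tau_1,\ldots,\tau_l)$, where each $\tau_i$ is of the form $\mathfrak s_{m_i}(t_i)$ or $\mathfrak t_{m_i}(t_i)$, and $\chi$ is a formula of a chain of convex subgroups with finitely many unary predicates.
\end{enumerate}
\end{fact}

Let $X$ and $Y$ be finite sets with $|X|+|Y|\leq n$, where $n\geq2$. A \textbf{tiling} is a partition of $X\times Y$ into rectangles. Its \textbf{load} is the largest number of tiles in which a single element of $X$ or $Y$ occurs. Loads at most multiply when we tile the tiles of a tiling. The following is a variant of the dyadic decomposition in \cite{BCSTT}.

\begin{lemma}\label{lem:tile}
\begin{enumerate}
\item Let $f$ and $g$ map $X$ and $Y$ to an ordered set. There is a tiling of load $O(\log n)$ such that for each tile there is $\mu$ for which one of
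\[f(x)=\mu=g(y),\qquad f(x)\leq\mu<g(y),\qquad g(y)\leq\mu<f(x)\]
holds throughout the tile.
\item Let $f$ and $g$ map $X$ and $Y$ to $G$. Let $\HH$ be a chain of subgroups of $G$ and set $w(a):=\{H\in\HH\mid a\notin H\}$. There is a tiling of load $O(\log^2n)$ such that on each tile $w(f(x)-g(y))$ depends only on $x$ or only on $y$.
\item In the setting of (2), let $H_x\in\HH$ for $x\in X$. There is a tiling of load $O(\log^2n)$ such that the truth value of $f(x)-g(y)\in H_x$ is constant on each tile.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Split the values of $f$ and $g$ into a lower and an upper half, and let $\mu$ be the largest value in the lower half. The pairs with values in different halves form two tiles. Continue inside each half.

(2) Any two cosets of members of $\HH$ are disjoint or nested. So we can order the finite set $f(X)\cup g(Y)$ such that the trace of every coset is convex. If $\mu$ lies between $a$ and $a'$ in this ordering, then $w(a-a')=w(a-\mu)\cup w(\mu-a')$. The values of $w$ are ordered by inclusion. Apply (1) to $f$ and $g$, and then on each tile to $w(f(x)-\mu)$ and $w(\mu-g(y))$.

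(3) In the same ordering, the condition says that $g(y)$ lies between two elements which depend only on $x$. Apply (1) twice.
\end{proof}

\begin{proposition}\label{prop:sparse}
Let $R\subseteq Z\times Z'$ be a relation interpretable in $G$ which contains no product of two sets of size $s$. Then there is $C$ such that, for all $n\geq2$ and all $X\subseteq Z$ and $Y\subseteq Z'$ with $|X|+|Y|\leq n$,
\[|R\cap(X\times Y)|\leq(C\log n)^C\,(|X|+|Y|).\]
\end{proposition}
\begin{proof}
Choose a representative in a power of $G$ for each element of $X$ and $Y$. Then $R$ is given by a fixed formula $\varphi(x,y)$, and each linear term has the form $f(x)-g(y)$. We refine the trivial tiling a bounded number of times, each time with load $O(\log^2n)$, until $\varphi$ is constant on every tile. It suffices to treat the formulas in Fact~\ref{fact:ch}.

For (a) use Lemma~\ref{lem:tile}~(1) and (3). The group $\mathfrak s_m(a)$ is a function of $w(a)$ for the chain of all $H+mG$ with $H$ convex. The group $\mathfrak t_m(a)$ is a function of $w(a)$ for the chain of convex subgroups. By Lemma~\ref{lem:tile}~(2), we may therefore assume that on each tile every term $\mathfrak s_m(t)$ or $\mathfrak t_m(t)$ in $\varphi$ depends only on $x$ or only on $y$. Now (b) is covered by Lemma~\ref{lem:tile}~(3), applied to the chain of all $H^{[m']}+mG$.

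For (c), let $r$ be the quantifier rank of $\chi$. There are finitely many theories of rank $r$, and that of an ordered sum is determined by those of its summands. So the truth value of $\chi$ is determined by the order and the colours of the $\tau_i$ and the rank $r$ theories of the intervals and rays which they bound. Data depending on one variable become constant after splitting each tile into boundedly many. If $\tau_i$ depends on $x$ and $\tau_j$ on $y$, apply Lemma~\ref{lem:tile}~(1) to them. Their order becomes constant, and $\mu$ cuts the interval between them into two parts, each depending on one variable only. This settles (c).

A tile $X'\times Y'$ contained in $R$ has a side of size less than $s$, so it has at most $s(|X'|+|Y'|)$ elements. Summing over the tiles gives the bound.
\end{proof}

\section{Linearisation on the field-level}\label{sec:field}

We first separate the part of $F$ which is visible in $K$ from the purely imaginary part.

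\begin{lemma}\label{lem:pi}
There are an $M$-definable map $\pi\colon F\to K^m$ and $n\in\mathbb N$ with the following properties.
\begin{enumerate}
\item For every $e\in F$ and every small subfield $A\subseteq K$, there is a tuple $u$ from $P$ of length at most $n$ which is algebraically independent over $A$ and satisfies $e\in\acl(M,\pi(e),u)$.
\item Every definable map from $F$ to a power of $K$ takes finitely many values on each fibre of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F$ as the quotient of a definable subset of $K^n$, and let $D_e$ be the class corresponding to $e$. After applying some $\lambda_N$, we may assume that $D_e$ is simple over every closed set which contains one of its points. Fix $e$ and such a closed set $A_0$. The ideal $J\subseteq K[X]$ of $D_e$ is invariant under $\Aut(K/Me)$. It is therefore generated by polynomials over $\dcl(Me)\cap K\subseteq A_0$.

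Choose $c\in D_e$ of maximal transcendence degree $r$ over $A_0$, and let $\mathfrak p\subseteq A_0[X]$ be its ideal. By compactness, $D_e$ lies in a variety over $A_0$ of dimension $r$. So $\mathfrak p$ is a minimal prime of the radical ideal $J\cap A_0[X]$, and the two ideals agree after localising at $\mathfrak p$. Since $A_0(c)/A_0$ is separable, there are $f_1,\ldots,f_{n-r}\in J$ over $\dcl(Me)\cap K$ with independent gradients at $c$. Near $c$, their zero set is the locus of $c$ over $A_0$. By \eqref{eq:open} we obtain:
\begin{enumerate}
\item[$(*)$] the $f_i$ have a common zero at which their gradients are independent and near which all their common zeros lie in $D_e$.
\end{enumerate}
The coefficients of the $f_i$ are the value at $e$ of an $M$-definable map $h$. For fixed $h$ and fixed degrees, $(*)$ is an $M$-definable condition on $e$. By compactness, finitely many maps $h$ suffice for all $e$. Let $\pi$ be their concatenation.

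(1) By $(*)$ and the implicit function theorem, there is a projection to $r$ coordinates which maps a set of non-singular common zeros in $D_e$ onto a non-empty open subset of $K^r$, with the complementary Jacobian minor non-zero. By density and saturation, this open set contains some $u\in P^r$ which is algebraically independent over $A$. A zero above $u$ is algebraic over $\pi(e)$ and $u$, and it represents $e$.

(2) Let $f$ be such a map, defined over a closed set $A$ containing $\kappa$, and let $\pi(e)=\kappa$. Choose $u$ as in (1), algebraically independent over $A(f(e))$. By Lemma~\ref{lem:acl}~(3), $f(e)$ is algebraic over $A(u)$, and hence over $A$. So the definable set $f(\pi^{-1}(\kappa))$ is small, and thus finite.
\end{proof}

\begin{fact}\label{fact:generic}
\cite[Section 5]{HP} Let $\mathcal A$ be a definably amenable group definable in an NIP theory. Then $\mathcal A$ has a global type which is invariant over a small model and whose stabiliser under left translation is $\mathcal A^{00}$, the smallest type-definable subgroup of bounded index. This subgroup is normal.
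\end{fact}

We write $\tau_u\colon y\mapsto y+u$ and $\mu_a\colon y\mapsto ay$ for $u\in F$ and $a\in F^\times$.

\begin{lemma}\label{lem:q}
After enlarging $M$, there are an $M$-invariant global type $q$ in $F$ and a subgroup $T\subseteq F^\times$, type-definable over $M$, such that $q$ is fixed by the group $\GG:=\{\tau_u\mu_a\mid u\in F,\ a\in T\}$. For small $A\supseteq M$, every element of $F$ is a difference of two realisations of $q|A$. Moreover, $F=T-T$.
\end{lemma}
\begin{proof}
The affine group $\mathcal A$ of $F$ is solvable, so Fact~\ref{fact:generic} applies. Let $q$ be the image of the resulting type under $g\mapsto g(0)$. The translations in $\mathcal A^{00}$ form a non-zero ideal of $F$. Hence $\mathcal A^{00}=\GG$ for a type-definable subgroup $T$ of bounded index.

If $y$ realises $q|Au$, then $y$ and $y+u$ realise $q|A$, and their difference is $u$. Realisations of $q|M$ are non-zero and lie in a single coset $cT$. Hence $F=cT-cT$, and so $F=T-T$.
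\end{proof}

We call realisations of $q|A$ \textbf{generic over} $A$.

\begin{theorem}\label{thm:real}
If $F$ is not purely imaginary, then $F$ is definably isomorphic to a finite extension of $K$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pi}~(2), the set $\pi(F)$ is infinite. Let $x$ realise $q$ in an elementary extension $K'$ of $K$. Let $L\subseteq K'$ be generated over $K$ by the coordinates of all $\pi(gx)$ with $g\in\GG$. The elementary map $x\mapsto g^{-1}x$ over $K$ induces an automorphism $\sigma_g$ of $L/K$, and $g\mapsto\sigma_g$ is a homomorphism. Every $\alpha\in\Aut(K/M)$ extends to $\dcl(Kx)$ by fixing $x$. This extension preserves $L$ and conjugates $\sigma_g$ to $\sigma_{\alpha(g)}$.

\smallskip
\emph{Step 1: $L/K$ has a finite separating transcendence basis.}
Let $c$ be a tuple in $K'$ representing $x$. By Lemma~\ref{lem:acl}~(2) there is $N$ with $L\subseteq K(\lambda_Nc)^\sep$. So $L/K$ has a finite transcendence basis $z^0$. Let $E$ be the relative algebraic closure of $K(z^0)$ in $K(z^0,\lambda_Nc)$. It is finite over $K(z^0)$. The minimal polynomial over $K(z^0,\lambda_Nc)$ of any element of $L$ is separable and has its coefficients in $E$.

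Thus $L\subseteq E^\sep$, which is finite over $K(z^0)^\sep$. It follows that $L$ is separably algebraic over a finitely generated extension of $K$ inside $L$. As $K'/K$ is regular, this extension has a separating transcendence basis $z=(z_1,\ldots,z_d)$. We enlarge $M$ such that $z\in\dcl(Mx)$. A $K$-derivation of $L$ is determined by its values on $z$, which can be chosen freely. The group $\GG$ acts $K$-linearly on $\Der_K(L)$ by ${}^g\partial:=\sigma_g\partial\sigma_g^{-1}$.

\smallskip
\emph{Step 2: Cocycles.}
For $g\in\GG$ write $z^g:=\sigma_g^{-1}z$. Let $Q_{g,i}\in K[Z,Y]$ be the irreducible polynomial vanishing at $(z,z^g_i)$, with leading coefficient $1$ for a fixed monomial order. It is separable in $Y$. Let $E_g$ be generated over $M$ by the coefficients of $Q_{g,1},\ldots,Q_{g,d}$. Then $E_g\subseteq\dcl(Mg)$, and $E_g/M$ is finitely generated and regular.

Let $B$ be a field with $M\subseteq B\subseteq K$ which is separably closed in $K$, and set $L_B:=L\cap B(z)^\sep$. We claim that $\sigma_gL_B=L_B$ if and only if $E_g\subseteq B$.

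If $\sigma_gL_B=L_B$, then the minimal polynomial of $z^g_i$ over $K(z)$ has coefficients in $K(z)\cap B(z)^\sep=B(z)$. Hence $E_g\subseteq B$. Conversely, let $E_g\subseteq B$. Then $z^g$ is separably algebraic over $B(z)$. Any derivation of $B(z,z^g)$ which kills $B(z^g)$ extends to a $K$-derivation of $L$. This is zero, since $z^g$ is a separating transcendence basis of $L/K$. So $z$ is separably algebraic over $B(z^g)$, and $\sigma_g^{-1}L_B=L\cap B(z^g)^\sep=L_B$. This proves the claim. In particular, $\GG_B:=\{g\mid E_g\subseteq B\}$ is a subgroup.

Let $D\colon B\to K$ be an $M$-derivation, and let $\tilde D\colon L_B\to L$ be its extension with $\tilde Dz=0$. For $g\in\GG_B$, the derivation $\sigma_g\tilde D\sigma_g^{-1}-\tilde D$ kills $B$. It therefore extends to a unique $\ell_D(g)\in\Der_K(L)$. By construction,
\begin{equation}\label{eq:cocycle}
\ell_D(gh)=\ell_D(g)+{}^g\ell_D(h)\qquad(g,h\in\GG_B).
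\end{equation}
Let $Q^D_{g,i}$ be obtained from $Q_{g,i}$ by applying $D$ to the coefficients. Then
\[\ell_D(g)(z_i)=-\sigma_g\Bigl(Q_{g,i}^D(z,z_i^g)\big/\partial_YQ_{g,i}(z,z_i^g)\Bigr).\]
So $\ell_D(g)$ depends only on $D|_{E_g}$, and it does so $K$-linearly. If $\ell_D(g)=0$, then $Q_{g,i}$ divides $Q_{g,i}^D$, whose monomials are all smaller than the leading monomial of $Q_{g,i}$. Hence $D|_{E_g}=0$.

For $u\in F$ we abbreviate $E_u:=E_{\tau_u}$ and $\ell_D(u):=\ell_D(\tau_u)$. By the above,
\[\g_u:=\{\ell_D(u)\mid D\in\Der_M(E_u,K)\}\]
is a $K$-vector space whose dimension is the transcendence degree of $E_u/M$.

\smallskip
\emph{Step 3: For $u$ generic over $M$, the space $\g:=\g_u$ is independent of $u$, fixed pointwise by all translations, and non-zero.}
The ideal over $K$ of any tuple from $\dcl(Mx)\cap K'$ is $M$-invariant, so it is defined over $M$. Therefore, if $u$ is generic over a small field $A\supseteq M$, then $E_u$ and $A$ are algebraically independent over $M$. Whenever $E_u$ and $A$ are independent over $M$, each $M$-derivation $E_u\to K$ extends to a derivation which kills $A$ and is defined on the separable closure of $AE_u$ in $K$. This is seen from a separating transcendence basis of $E_u/M$.

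Let $u$ be generic over $M$ and $u'$ generic over $Mu$. Extend any $D\in\Der_M(E_u,K)$ such that it kills $E_{u'}$. Applying \eqref{eq:cocycle} to $\tau_u\tau_{u'}=\tau_{u'}\tau_u$ gives
\[\ell_D(u)=\ell_D(u+u')={}^{\tau_{u'}}\ell_D(u).\]
Hence $\g_u\subseteq\g_{u+u'}$, and $\tau_{u'}$ fixes $\g_u$ pointwise. By Lemma~\ref{lem:q}, all translations do so. Exchanging the roles of $E_u$ and $E_{u'}$ gives $\g_{u'}\subseteq\g_{u+u'}$. The elements $u$, $u'$ and $u+u'$ have the same type over $M$, so the three spaces have the same dimension and are equal. Since $u'$ can be chosen generic over any two given elements, $\g$ is independent of $u$.

Assume for contradiction that $\g=0$. Then $E_u=M$ for all $u$ generic over $M$, and the polynomials $Q_{\tau_u,i}$ are the same for all these $u$. So these $u$ lie in finitely many cosets of the stabiliser of $z$ in $(F,+)$. By Lemma~\ref{lem:q}, this stabiliser has finite index. As $\pi(x)$ is algebraic over $K(z)$, the orbit $\{\pi(x+u)\mid u\in F(K)\}$ is finite. Thus $F(K)$ is covered by finitely many sets $\pi^{-1}(\kappa)-x$ with $\kappa$ in $K'$.

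By Lemma~\ref{lem:pi}~(2) and saturation, there is a uniform finite bound on the number of values of $\pi$ on a translate of a fibre of $\pi$. This bound also holds in $K'$. Hence $\pi(F)$ is finite, a contradiction.

\smallskip
\emph{Step 4: There is a definable unital ring homomorphism $\rho\colon F\to\mathrm{End}_K(\g)$.}
Let $a_1,\ldots,a_l\in T$, and let $u$ be generic over $Ma_1\ldots a_l$. Extend any $D\in\Der_M(E_u,K)$ such that it kills all $E_{\mu_{a_i}}$. Since $\tau_{a_iu}=\mu_{a_i}\tau_u\mu_{a_i}^{-1}$, equation \eqref{eq:cocycle} gives
\[\ell_D(a_iu)={}^{\mu_{a_i}}\ell_D(u).\]
As $a_iu$ is generic over $M$, this element lies in $\g$. So $T$ acts on $\g$, and we denote the action by $\rho$. By \eqref{eq:cocycle} and Step 3, $\ell_D$ is additive on the subgroup generated by the $a_iu$. Hence a relation $\sum n_ia_i=0$ with $n_i\in\mathbb Z$ implies $\sum n_i\rho(a_i)=0$. Since $F=T-T$, the action extends to a ring homomorphism $\rho$ on $F$.

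Let $M'\supseteq M$ be a small model containing some $u$ which is generic over $M$. Choose a basis of $\Der_M(E_u,K)$ with values in $E_u$, and write $\rho$ as a matrix with respect to the corresponding basis of $\g$. Then $\rho$ commutes with $\Aut(K/M')$. So there is an $M'$-definable map $f$ which agrees with $\rho$ on the realisations of $q|M'$. By Lemma~\ref{lem:q}, the graph of $\rho$ is the type-definable set
\[\{(u'-u'',\,f(u')-f(u''))\mid u',u''\text{ generic over }M'\}.\]
A type-definable function with definable domain is definable.

\smallskip
\emph{Step 5: Conclusion.}
The $K$-algebra generated by $\rho(F)$ is commutative, finite-dimensional and non-zero. Dividing it by a maximal ideal, we obtain a definable embedding of $F$ into a finite extension $K_1$ of $K$. We identify $F$ with its image.

By Fact~\ref{fact:nip}, both $F$ and $K$ contain $\Fp^\alg$. So for every $N$, the set $\{t\in K\mid t^{p^N}\in F\}$ is an infinite subfield of $K$. For suitable $N$ it is prepared by a finite set, by Lemma~\ref{lem:prep}. It then contains a ball, and so it equals $K$. Thus $K^{p^N}\subseteq F\subseteq K_1$, and $[K_1:K^{p^N}]$ is finite. Since $K^{p^N}$ is definably isomorphic to $K$, the proof is complete.
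\end{proof}

\section{Purely imaginary fields}\label{sec:imaginary}

Suppose that $F$ is purely imaginary. Then $\pi(F)$ is a finite subset of $M^m$, and Lemma~\ref{lem:pi}~(1) gives:
\begin{equation}\label{eq:cover}
\text{every $e\in F$ lies in $\acl(Mu)$ for some $u\in P^n$.}
\end{equation}
We distinguish two cases, according to whether $F\subseteq\acl(M\cup\RV)$. If this fails, then $F$ determines a cut in $G$.

\begin{lemma}\label{lem:config}
Let $F$ be purely imaginary with $F\not\subseteq\acl(M\cup\RV)$. Then there are a definable map $g\colon K\to F$, an element $\beta\in G$, a non-empty definable initial segment $S$ of $(\beta,\infty)$ and a dense definable subset $X$ of $B_{>\beta}(0)$ with the following properties.
\begin{enumerate}
\item[(a)] For $I:=\{t\mid v(t)>S\}$ and every $t\in X$, the map $g$ is constant on $t+I$.
\item[(b)] For every $e\in F$ there is a finite $C_e\subseteq K^\perf$ such that each $t\in X$ with $g(t)=e$ satisfies $v(t-c)\geq S$ for some $c\in C_e$.
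\end{enumerate}
\end{lemma}
\begin{proof}
Take $e_0\in F\setminus\acl(M\cup\RV)$ and $u$ as in \eqref{eq:cover}. Let $j\geq1$ be minimal such that $e_0\in\acl(Mu_1\ldots u_j\cup\RV)$, and set $A:=\acl(Mu_1\ldots u_{j-1})\cap K$. Then $e_0\in\acl(Au_j\xi)$ for a tuple $\xi$ from $\RV$. Consider the elementary symmetric functions, computed in $F$, of the conjugates of $e_0$ over $Au_j\xi$. One of them, say $e_1$, is not in $\acl(A\cup\RV)$. So $e_1=h(u_j)$ for an $A\xi$-definable map $h\colon K\to F$.

By Lemma~\ref{lem:prep} there is $N$ such that each fibre of $g\colon t\mapsto h(t^{p^N})$ is prepared by a finite set. Let $t_0:=u_j^{1/p^N}\in P$, so that $g(t_0)=e_1$. For $t\in K$ put
\[U(t):=\{\gamma\in G\mid g\text{ is constant on }B_{>\gamma}(t)\}.\]
Apply Lemma~\ref{lem:prep} to the family of sets $\{t\mid\gamma\in U(t)\}$, and raise the resulting finite set to the corresponding power of $p$. We obtain a finite $C\subseteq A^\perf$, and $t_0\notin C$ because $e_1\notin\acl(A\xi)$. Let $\beta:=\max_{c\in C}v(t_0-c)$. Since $P$ is perfect, $U(t)=U(t_0)$ for all $t\in P\cap B_{>\beta}(t_0)$. Hence
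\[X:=\{t\in B_{>\beta}(t_0)\mid U(t)=U(t_0)\}\]
is dense in $B_{>\beta}(t_0)$.

Let $S:=\{\gamma>\beta\mid\gamma\leq U(t_0)\}$. If $S$ were empty, then $g$ would be constant on $B_{>\beta}(t_0)$. This ball is determined by the nearest $c\in C$ and $\rv(t_0-c)$, so it is definable over $A\cup\RV$. We would get $e_1\in\dcl(A\cup\RV)$. Thus $S\neq\emptyset$.

If $v(t')>S$ and $t'\neq0$, then $v(t')$ exceeds some element of $U(t_0)$. This gives (a). For (b), let $C_e$ prepare $g^{-1}(e)$, and let $t\in X\setminus C_e$ with $g(t)=e$. Then $\max_{c\in C_e}v(t-c)$ lies in $U(t)=U(t_0)$, so it is an upper bound of $S$. For $t\in C_e$ there is nothing to show. Finally, translate everything by $-t_0$.
\end{proof}

In the situation of the lemma, let $t\in X$ with $g(t)=e$, and suppose that $v(t)$ is a non-maximal element of $S$. By (b), $v(t)=v(c)$ for some $c\in C_e$. Hence
\begin{equation}\label{eq:finite}
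S\cap v(X\cap g^{-1}(e))\text{ is finite for every }e\in F.
\end{equation}
The next argument starts with a device familiar from fields of finite rank.

\begin{lemma}\label{lem:internal}
In the situation of Lemma~\ref{lem:config}, let $\sigma\in S$ be non-maximal. Then $F$ is internal to $Y:=g(\{t\in X\mid v(t)\geq\sigma\})$.
\end{lemma}
\begin{proof}
Assume not. Suppose that $(y_i)\mapsto\sum_{i\leq l}a_iy_i$ is injective on $Y^l$, and let $W$ be its image. There is $a_{l+1}\in F$ which is not of the form $(w-w')/(y-y')$ with $w,w'\in W$ and distinct $y,y'\in Y$. Then the corresponding map on $Y^{l+1}$ is injective. We thus find $a_1,\ldots,a_{n+1}$, with $n$ as in \eqref{eq:cover}.

Let $M'\supseteq M$ be a small model over which all these data are defined. The set $S_{\geq\sigma}$ is infinite and $X$ is dense. So there are $t_1,\ldots,t_{n+1}\in X$ whose values lie in $S_{\geq\sigma}$ and are rationally independent over $v(M'^\times)$. Let $e:=\sum a_ig(t_i)$. By injectivity and \eqref{eq:finite}, each $v(t_i)$ lies in $\acl(M'e)$.

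By \eqref{eq:cover} and Lemma~\ref{lem:acl}~(3), all $v(t_i)$ lie in the divisible hull of $v(M'(u)^\times)$ for some $u\in P^n$. By Abhyankar's inequality, this group has rational rank at most $n$ over $v(M'^\times)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:coarse}
Let $F$ be purely imaginary with $F\not\subseteq\acl(M\cup\RV)$. Then $F$ is definably isomorphic to a finite extension of $K_H$ for a non-trivial definable convex subgroup $H$.
\end{proposition}
\begin{proof}
Take $g$, $S$, $X$ and $I$ from Lemma~\ref{lem:config}, and $\sigma$ and $H$ from Lemma~\ref{lem:cut}. Choose $a\in K$ with $v(a)=\sigma$. Since $S_{\geq\sigma}\subseteq\sigma+H$, we have $t\in I$ whenever $v_H(t/a)>0$. By (a), for $t\in X\cap a\OO$ the value $g(t)$ depends only on the residue of $t/a$ in $K_H$. By Lemma~\ref{lem:internal}, $F$ is $K_H$-internal in the expansion by $v_H$. Let $h$ be a definable map from a subset of $K_H^l$ onto $F$.

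Assume that case (2) of Lemma~\ref{lem:cut} holds. Consider the definable set
\[\{(y,\gamma+H)\mid\gamma\in S\cap v(X\cap g^{-1}(h(y)))\}\subseteq K_H^l\times G/H.\]
By \eqref{eq:finite} its fibres over $K_H^l$ are finite, so by Corollary~\ref{cor:orth} its projection to $G/H$ is finite. As $X$ is dense, this projection is the image of $S$, a contradiction.

Hence $H$ is definable and $I=\{t\mid v_H(t/a)>0\}$. We may regard $F$ as interpretable in the admissible field $(K_H,\bar v)$. The map $g$ induces a definable map from the infinite set $Y_0\subseteq K_H$ of residues of $(X/a)\cap\OO$ to $F$.

Since $S$ has no maximum, (b) shows that each $X\cap g^{-1}(e)$ meets only finitely many cosets of $I$. So the induced map has finite fibres, of bounded size by saturation. Coding these fibres by symmetric functions, we get a definable map from $F$ to a power of $K_H$ with infinite image. Now apply Theorem~\ref{thm:real} to $(K_H,\bar v)$.
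\end{proof}

In the remaining case, the spines show that the value group contributes nothing.

\begin{proposition}\label{prop:rv}
If $F\subseteq\acl(M\cup\RV)$, then $F$ is $k$-internal.
\end{proposition}
\begin{proof}
Let $F_0:=F\cap\dcl(M\cup\RV)$. By compactness, each element of $F$ lies in an $(M\cup\RV)$-definable subset of $F$ of bounded size. It is thus a root of a separable polynomial over $F_0$ of bounded degree. By the primitive element theorem, $F/F_0$ is finite. By compactness again, there is a definable map $h$ from a subset of some $\RV^l$ onto $F$.

For $e\in F$, let $\theta(e)$ be the code of the set $v(h^{-1}(e))\subseteq G^l$. By Corollary~\ref{cor:orth} and compactness, $\theta$ is a definable map onto a set $Z$ interpretable in $G$. Each fibre of $\theta$ is contained in the image under $h$ of a fibre of $\RV^l\to G^l$, so it is $k$-internal. It therefore suffices to show that $Z$ is finite. Assume that it is infinite. By Corollary~\ref{cor:orth} and saturation, we have:
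\begin{enumerate}
\item[$(\dagger)$] the number of values of $\theta$ on the members of a definable family of $k$-internal subsets of $F$ is bounded.
\end{enumerate}

Let $R\subseteq Z^2\times Z^2$ consist of the pairs $((\theta x,\theta y),(\theta a,\theta c))$ with $y=ax+c$ in $F$. This relation is interpretable in $G$. Fix two distinct elements of $Z^2$. The lines $(a,c)$ which pass through a point above each of them form a $k$-internal set. By $(\dagger)$, the two elements have boundedly many common neighbours. So Proposition~\ref{prop:sparse} applies to $R$.

\smallskip
\emph{Claim: For every finite $A\subseteq F$ there are $u,u'\in F$ such that $x\mapsto\theta(ux+u')$ is injective on $A$.}

Let $A=\{x_1,\ldots,x_N\}$, and let $E\subseteq F$ be a large finite set on which $\theta$ is injective. For $(e_1,\ldots,e_N)\in E^N$ set $u:=\sum e_r$ and $u':=-\sum x_re_r$. Then $ux_i+u'$ does not depend on $e_i$, whereas for $j\neq i$ the element $ux_j+u'$ is a non-constant affine function of $e_i$. Fix all coordinates except $e_i$. The condition $\theta(ux_i+u')=\theta(ux_j+u')$ confines $e_i$ to an affine image of a fibre of $\theta$. By $(\dagger)$, this leaves at most $s$ choices in $E$, where $s$ does not depend on $E$. So at most $N^2s|E|^{N-1}$ tuples fail, which proves the claim.

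\smallskip
If $F$ has characteristic $0$, let $A:=\{1,\ldots,N\}$ and $A':=\{1,\ldots,2N^2\}$. Otherwise let $A=A'$ be a finite subfield of size $N$, which can be arbitrarily large by Fact~\ref{fact:nip}. Consider the incidence graph of points $(x,y)\in A\times A'$ and lines $(a,c)\in A\times A'$. It has at most $4N^3$ vertices, and at least $N/4$ times as many edges as vertices. So it has a non-empty subgraph $\Lambda$ of minimum degree at least $N/4$.

Take $u$ and $u'$ from the claim. The maps
\[(x,y)\mapsto(ux+u',\,u^2y+uu'x),\qquad(a,c)\mapsto(ua+u',\,u^2c-uu'a-u'^2)\]
preserve incidence. Composing them with $\theta$ gives a graph homomorphism from $\Lambda$ to $R$. Distinct points on a line have distinct first coordinates, and distinct lines through a point have distinct slopes. So the homomorphism is injective on the neighbours of each vertex. Its image is a subgraph of $R$ with at most $4N^3$ vertices and minimum degree at least $N/4$. For large $N$, this contradicts Proposition~\ref{prop:sparse}.
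\end{proof}

Combining the three cases gives the classification.

\begin{theorem}\label{thm:main}
Let $(K,v)$ be an NIP non-trivially valued field of characteristic $p>0$ with $[K:K^p]$ finite, possibly with additional structure on its residue field $k$. Let $F$ be an infinite field interpretable in $(K,v)$. Then exactly one of the following holds:
\begin{enumerate}
\item $F$ is definably isomorphic to a field interpretable in $k$, or
\item $F$ is definably isomorphic to a finite extension of $K_H$ for some definable convex subgroup $H$ with $\{0\}\subsetneq H\subseteq G$.
\end{enumerate}
In case (2), the subgroup $H$ is unique.
\end{theorem}
\begin{proof}
Each alternative asserts the existence of parameters for which certain formulas define the required objects. So we may assume that $K$ is a monster model. If $F$ is not purely imaginary, then (2) holds with $H=G$ by Theorem~\ref{thm:real}. If $F\subseteq\acl(M\cup\RV)$, then (1) holds by Proposition~\ref{prop:rv} and Corollary~\ref{cor:orth}. In the remaining case, (2) holds by Proposition~\ref{prop:coarse}.

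A finite extension of $K_H$ is $K_H$-internal and contains $K_H$. So Lemma~\ref{lem:distinct} shows that the alternatives exclude each other and that $H$ is unique.
\end{proof}

\begin{corollary}\label{cor:acf}
Let $(K,v)$ be admissible, with $k$ a pure algebraically closed field. Then the infinite interpretable fields are, up to definable isomorphism, exactly the finite extensions of the fields $K_H$ with $H\in\drk_G\cup\{G\}$. Modulo mutual internality, and ordered by internality, they form a chain isomorphic to $\drk_G\cup\{G\}$. In particular, bi-interpretable valued fields of this kind have isomorphic definable ranks.
\end{corollary}
\begin{proof}
An infinite field interpretable in $k$ is definably isomorphic to $k$ by \cite[Theorem 4.15]{Poizat} and elimination of imaginaries. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:distinct}. A bi-interpretation preserves interpretable fields and internality.
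\end{proof}

This applies to all the power series fields in Example~\ref{ex:hahn}, whose interpretable fields can thus be read off from the spines of $G$. It also settles the separably closed case.

\begin{corollary}
Let $(K,v)$ be a separably closed non-trivially valued field of characteristic $p>0$ with $[K:K^p]$ finite. Then every infinite interpretable field is definably isomorphic to the residue field or to a finite purely inseparable extension of $K$.
\end{corollary}
\begin{proof}
The residue field is algebraically closed and $G$ is divisible, so $\drk_G=\{\{0\}\}$. Apply Corollary~\ref{cor:acf}.
\end{proof}

\section{Open questions}

Our proof needs a finite $p$-basis, most importantly in Lemma~\ref{lem:pi}. Without one, there are further imaginaries to consider, such as $K/K^p$.

\begin{question}
Does Theorem~\ref{thm:main} remain true if $[K:K^p]$ is infinite?
\end{question}

Outside the NIP setting we lose the invariant type of Lemma~\ref{lem:q}. If $K$ has separable extensions of degree $p$, we also lose the averaging argument of Lemma~\ref{lem:prep}.

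\begin{question}
Is every infinite field interpretable in the valued field $\Fp(\!(\mathbb Q)\!)$ definably isomorphic to a finite extension of it?
\end{question}

For ordered fields with henselian natural valuation, every non-trivial definable convex subgroup gives a valuation which is definable without a predicate for $\OO$ (see \cite[Theorem 5.6]{KKV}). This suggests a refinement of our result.

\begin{question}
Suppose that $F$ is interpretable in the pure field $K$ and that case (2) of Theorem~\ref{thm:main} holds. Can $v_H$ and the isomorphism be defined in the language of rings?
\end{question}

\end{document}
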